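\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{discussion}{Discussion}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{\bf Sharp Bounds on the Number of Comparisons\\ for Sorting and Selection in Two Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, with the leading constant, how many comparisons a
randomized algorithm needs to sort $n$ elements, or to find their median, in two
parallel rounds. The exponents for these problems date from the 1980s. We show
that sorting takes $(2+o(1))\,n^{3/2}$ comparisons and that the median takes
$(3/\sqrt[3]{2}+o(1))\,n^{4/3}$. The lower bounds hold for all algorithms whose
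error probability tends to zero, and they give the whole tradeoff between the
sizes of the two rounds. The bound for sorting rests on an extremal theorem: for
$s=o(n)$, any $sn$ comparisons made in one round leave on average at least
$(1-o(1))\,n^2/(s+2)$ pairs unresolved, which is what $s$ pivots leave. For the
median, the usual algorithm with one set of pivots is not optimal, and the
optimum is attained by using many such sets.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Comparisons often have to be requested in batches, because the delay of waiting
for an answer is large. This is the case on a parallel machine, in a tournament,
or when the answers come from human judges. The parallel comparison model of
Valiant \cite{Valiant} captures this situation. An algorithm submits a set of
pairs in each round, receives all the answers, and then plans the next round.
Sorting or finding the median with certainty in one round requires all pairs,
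so two rounds are the first case in which adaptivity plays a role.

Deterministic sorting in a fixed number $k$ of rounds was studied by
H\"aggkvist and Hell \cite{HH}, who proved that $\Omega(n^{1+1/k})$ comparisons
are needed in the worst case. Bollob\'as and Thomason \cite{BT} showed that
$O(n^{3/2}\log n)$ comparisons suffice for two rounds. Further bounds for sorting
and selection were obtained by Pippenger \cite{Pippenger} and by Alon and Azar
\cite{AA-rounds}. They show in particular that the two-round exponent for the
median is $4/3$, and that additional logarithmic factors are unavoidable in the
worst case.

Randomization removes these factors. Reischuk \cite{Reischuk} gave parallel
algorithms based on random pivots, and Alon, Azar and Vishkin \cite{AAV} showed
that $O(n^{1+1/k})$ comparisons suffice on average for sorting in $k$ rounds.
Alon and Azar \cite{AA-average} proved a lower bound of the same order, and
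Boppana \cite{Boppana} found a short proof by counting acyclic orientations.
These are the closest earlier results on sorting. They leave a constant factor
between the upper and lower bounds.

A related question, raised by Rabin, asks how much of the order can be deduced
from a single round. Its worst-case version was studied by Bollob\'as and
Rosenfeld \cite{BR}, by Ajtai et al.\ \cite{AKSS} and in \cite{AA-rounds}. The
average-case version is the one that governs randomized sorting in two rounds.

For selection with unlimited adaptivity, the sampling algorithm of Floyd and
Rivest \cite{FR} finds the median with $(3/2+o(1))n$ comparisons on average, and
Cunto and Munro \cite{CM} proved this constant optimal. Selection in few rounds
with error probability tending to zero was considered by Bollob\'as and
Brightwell \cite{BB}, and later, also with noisy answers, by Braverman, Mao and
Weinberg \cite{BMW}. To our knowledge, the leading constant for two rounds was not
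known for either sorting or the median.

The obstacle to a sharp lower bound is the following. A comparison with a pivot
helps to locate one element, whereas a comparison between two ordinary elements
helps to locate both. A regular graph of comparisons thus gives each element
twice as many answers as a pivot scheme of the same size, and an argument that
counts answers loses this factor.

This paper removes the loss and determines both constants. For sorting, the
tool is an inequality for a single pair of elements, which depends only on their
degrees and their number of common neighbors. For selection, it is an exposure
process in which each comparison can be charged to one of its two elements. In
both cases the Cauchy--Schwarz inequality then gives the sharp bound.

The rest of the paper is arranged as follows. Section~\ref{sec:prelim} fixes the
model and the notation. Section~\ref{sec:main} states the results and discusses
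them, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:summary} collects
the bounds and the remaining questions. Two technical estimates and the analysis
of the algorithms appear in the appendices.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Algorithms with Two Rounds}

Let $V$ be a set of $n$ elements. The input is a \emph{ranking}, that is, a
bijection $\sigma:V\to\{1,\dots,n\}$. Comparing $x$ with $y$ reveals whether
$\sigma(x)<\sigma(y)$.

\begin{definition}[Two-Round Algorithm]
A deterministic two-round algorithm has a fixed graph $G$ on $V$, whose edges are
compared in the first round. From the answers it chooses a set $Q$ of pairs,
which are compared in the second round, and it then gives its output. A
randomized algorithm is a probability distribution over deterministic ones. The
\emph{error probability} $\varepsilon$ is the probability that the correct answer
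is not returned.
\end{definition}

In \emph{sorting}, the correct answer is $\sigma$. In \emph{selection} of rank
$t$, it is $\sigma^{-1}(t)$. Computation other than comparisons is free.

Throughout, $\sigma$ is uniformly random. A lower bound in this setting holds
for the worst input of a randomized algorithm. Conversely, an algorithm that
first relabels $V$ at random performs on every input as it does on a random one.

\subsection{Unresolved Pairs and Open Pairs}

The answers of the first round orient the edges of $G$. A pair of vertices is
\emph{unresolved} if no directed path joins them. We write $U(G)$ for the expected
number of unresolved pairs, $N(x)$ for the neighborhood of $x$, $d_x=|N(x)|$ and
$c_{xy}=|N(x)\cap N(y)|$.

Let $x$ and $y$ be distinct and nonadjacent. Deleting them from the ranking leaves
$n-2$ vertices, which define $n-1$ \emph{slots} for insertion. Let $I_x$ be the set
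of slots where $x$ can be inserted without changing the orientation of an edge
at $x$, and define $I_y$ likewise. Both sets are intervals.

\begin{definition}[Open Pair]
A nonadjacent pair $\{x,y\}$ is \emph{open} if $I_x\cap I_y\ne\emptyset$.
\end{definition}

An open pair is unresolved, since both vertices can be inserted in a common slot
in either order.

A \emph{pivot} is a vertex adjacent to all other vertices. Pivots divide the other
vertices into \emph{buckets} of consecutive ranks. If there are $p$ pivots, then
two given other vertices share a bucket with probability $2/(p+2)$, and three do
so with probability $6/((p+2)(p+3))$.

\subsection{Asymptotic Notation}

The symbols $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$. Their constants may
depend on parameters that are declared fixed.

\section{Main Results}
\label{sec:main}

We begin with what a single round can reveal.

\begin{theorem}{\bf[Unresolved pairs after one round]}
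\label{thm:one}
Let $G$ be a graph with $n$ vertices and $sn$ edges, where $s\ge0$ is real. Then
\begin{equation}
U(G)\ \ge\ \left(1-12\sqrt{\frac{s+1}{n}}\right)\frac{n^2}{s+2}\,.
\label{eq:one}
\end{equation}
The same bound holds for the expected number of open pairs. For integer $s\le n$,
the graph whose edges are those incident to $s$ pivots has at most $sn$ edges and
satisfies $U(G)\le n^2/(s+2)$.
\end{theorem}

\begin{corollary}
\label{cor:zero}
The least expected number of comparisons of a two-round sorting algorithm that
never errs is $2n^{3/2}+O(n^{5/4})$.
\end{corollary}

\begin{discussion}{\bf[Comparison with the counting bound]}
A graph with $m$ edges has at most $(1+2m/n)^n$ acyclic orientations. The
counting approach of \cite{Boppana}, applied with this estimate to two rounds of
sizes $m_1$ and $m_2$, gives $m_1m_2\ge(1-o(1))\,n^3/(4e)$. The resulting bound on
the total is $(e^{-1/2}-o(1))\,n^{3/2}\approx0.61\,n^{3/2}$.
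Theorem~\ref{thm:one} improves the product by the factor $4e$, after which
nothing further can be gained.
\end{discussion}

An algorithm that is allowed to err may skip unresolved pairs whose order is
nearly certain. The next theorem shows that this does not change the constant.

\begin{theorem}{\bf[Sorting in two rounds]}
\label{thm:sort}
Consider two-round sorting algorithms whose error probability tends to zero as
$n\to\infty$. If $\mu>0$ is fixed and the first round always has at most
$\mu n^{3/2}$ comparisons, then
\begin{equation}
\E|Q|\ \ge\ \left(\frac1\mu-o(1)\right)n^{3/2}.
\label{eq:sort}
\end{equation}
With no restriction on the first round, the expected total number of comparisons
is at least $(2-o(1))\,n^{3/2}$. Both bounds are attained by algorithms that never
err.
\end{theorem}

For selection we treat all ranks that are not too close to either end. The
median is included.

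\begin{theorem}{\bf[Selection in two rounds]}
\label{thm:select}
Let $t=t(n)$ satisfy $\min\{t,n-t\}/n^{2/3}\to\infty$. Consider two-round
algorithms for selecting rank $t$ whose error probability tends to zero. If
$\mu>0$ is fixed and the first round always has at most $\mu n^{4/3}$
comparisons, then
\begin{equation}
\E|Q|\ \ge\ \left(\frac{2}{\mu^2}-o(1)\right)n^{4/3}.
\label{eq:select}
\end{equation}
With no restriction on the first round, the expected total number of comparisons
is at least
\[
\left(\frac{3}{\sqrt[3]{2}}-o(1)\right)n^{4/3}\approx 2.38\,n^{4/3}.
\]
Both bounds are attained by algorithms that report failure with probability
$o(1)$ and never return a wrong element.
\end{theorem}

In Valiant's formulation, the resource is the number of processors, which limits
the size of each round.

\begin{corollary}
\label{cor:proc}
The least number of processors for which two rounds succeed with probability
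tending to one is $(1+o(1))\,n^{3/2}$ for sorting. It is
$(\sqrt[3]{2}+o(1))\,n^{4/3}$ for selecting a rank as in Theorem~\ref{thm:select}.
\end{corollary}

\begin{discussion}{\bf[One set of pivots is not optimal for the median]}
\label{disc:pivots}
The standard algorithm takes $s$ pivots and then compares all pairs in the bucket
that contains the median. The size of this bucket is asymptotically $n/s$ times a
sum of two independent unit exponentials, and this sum has second moment $6$.
Thus the second round costs $(3+o(1))\,n^2/s^2$, and the best total is about
$\frac32\sqrt[3]{6}\,n^{4/3}\approx2.73\,n^{4/3}$. The algorithm in
Appendix~\ref{app:alg} splits the input into many classes, each with its own
pivots. The number of remaining candidates keeps its mean $2n/s$, but it becomes
concentrated, and the coefficient $3$ drops to $2$.
\end{discussion}

\begin{discussion}{\bf[Finding the $t$ smallest elements]}
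Theorem~\ref{thm:select} also holds when the required output is the set of the $t$
smallest elements. The lower bound uses only that exchanging the ranks $t$ and
$t+1$ changes the correct answer, and the algorithm determines this set whenever
it succeeds.
\end{discussion}

\section{Derivation of the Bounds}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:one}}

The main step concerns a single pair.

\begin{lemma}
\label{lem:pair}
For distinct nonadjacent vertices $x$ and $y$,
\begin{equation}
\Prob\bigl(\{x,y\}\text{ is open}\bigr)\ \ge\
\frac{2(d_x+d_y-c_{xy}+2)}{(d_x+2)(d_y+2)}\ \ge\ \frac{8}{d_x+d_y+2c_{xy}+8}\,.
\label{eq:pair}
\end{equation}
\end{lemma}

\begin{proof}
Place the vertices and an extra marker $o$ independently and uniformly on a
circle, and read the ranking clockwise from $o$. Put $A=N(x)\cup\{o\}$ and
$B=N(y)\cup\{o\}$. Moving clockwise from $x$, let $a$ be the first point of
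$A\cup\{y\}$. Let $\mathcal E_{xy}$ be the event that one of the following holds:
\begin{itemize}
\item $a=y$;
\item $a\in A\setminus B$, and the first point of $B\cup\{y\}$ after $a$ is $y$.
\end{itemize}
On $\mathcal E_{xy}$ the arc from $x$ to $y$ avoids $o$, so $\sigma(x)<\sigma(y)$.
Moreover, the slot just before $a$ (the slot of $y$, if $a=y$) lies in both $I_x$
and $I_y$. Hence $\mathcal E_{xy}$ and $\mathcal E_{yx}$ are disjoint, and each
implies that the pair is open.

Identify the circle with $[0,1)$, with $x$ at $0$. The point $a$ is uniform among
the $d_x+2$ points of $A\cup\{y\}$. It equals $y$ with probability $1/(d_x+2)$, and
it lies in $A\setminus B$ with probability $(d_x-c_{xy})/(d_x+2)$. In the latter
case, condition on $a$, on its position $u$, and on which points of $B\setminus A$
lie in $(u,1)$. The points of $B\cup\{y\}$ in $(u,1)$ are then independent and
uniform in that interval. There are at most $d_y+2$ of them, and $y$ is one of
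them. Therefore
\[
\Prob(\mathcal E_{xy})\ \ge\ \frac1{d_x+2}+\frac{d_x-c_{xy}}{(d_x+2)(d_y+2)}
=\frac{d_x+d_y-c_{xy}+2}{(d_x+2)(d_y+2)}\,.
\]
The same bound holds for $\mathcal E_{yx}$, which gives the first inequality.

For the second, put $X=d_x+2$, $Y=d_y+2$ and $Z=c_{xy}+2$. Since $2Z\le X+Y$,
\[
(X+Y-Z)(X+Y+2Z)=(X+Y)^2+Z(X+Y-2Z)\ \ge\ 4XY .
\]
Thus $2(X+Y-Z)/(XY)\ge 8/(X+Y+2Z)$, as claimed.
\end{proof}

We now average \eqref{eq:pair} over pairs, after setting aside the vertices of
largest degree. Let $m=sn$ and $\eta=\sqrt{(s+1)/n}$. We may assume $\eta<1/12$.
Let $H$ consist of the $\lceil\eta n\rceil$ vertices of largest degree, and let
$L=V\setminus H$. Then $|H|\le2\eta n$, and every vertex of $L$ has degree at most
$2m/|H|\le2\eta n$.

Let $\mathcal P$ be the set of ordered pairs of distinct nonadjacent vertices of
$L$. Then
\begin{equation}
|\mathcal P|\ \ge\ |L|^2-n-2m\ \ge\ (1-4\eta-2\eta^2)\,n^2\ \ge\ (1-5\eta)\,n^2 .
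\label{eq:pairs}
\end{equation}
Let $e_1$ be the number of edges between $H$ and $L$, and $e_2$ the number inside
$L$. We have
\[
\sum_{(x,y)\in\mathcal P}(d_x+d_y)\le2n(e_1+2e_2),\qquad
\sum_{(x,y)\in\mathcal P}c_{xy}\le\sum_{z\in V}|N(z)\cap L|^2\le ne_1+4\eta n\,e_2 .
\]
In the combination that appears in \eqref{eq:pair}, the two kinds of edges receive
the same leading weight $4n$. Since $e_1+e_2\le m$,
\begin{equation}
\sum_{(x,y)\in\mathcal P}(d_x+d_y+2c_{xy}+8)\ \le\ 4n(1+2\eta)m+8n^2\ \le\ 4(1+2\eta)(s+2)\,n^2 .
\label{eq:budget}
\end{equation}
By Lemma~\ref{lem:pair}, the Cauchy--Schwarz inequality, \eqref{eq:pairs} and
\eqref{eq:budget}, the expected number of open pairs is at least
\[
\frac12\cdot\frac{8|\mathcal P|^2}{4(1+2\eta)(s+2)\,n^2}
\ \ge\ \frac{(1-5\eta)^2}{1+2\eta}\cdot\frac{n^2}{s+2}
\ \ge\ (1-12\eta)\,\frac{n^2}{s+2}\,.
\]
This proves \eqref{eq:one}. In the graph with $s$ pivots and no other edges, a pair
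is unresolved exactly when it lies in one bucket. Hence
$U(G)=\binom{n-s}{2}\frac{2}{s+2}\le n^2/(s+2)$. \qed

\medskip\noindent{\it Proof of Corollary~\ref{cor:zero}.}
Suppose that $\{x,y\}$ is unresolved. Some ranking consistent with the first round
gives them consecutive ranks: list the vertices known to be below $x$ or $y$, then
$x$ and $y$, then the rest. Exchanging $x$ and $y$ changes no other comparison. So
an algorithm that never errs must put every unresolved pair in $Q$, and this also
suffices. The optimal cost is therefore the minimum of $sn+U(G)$ over all graphs.

Taking $\lceil\sqrt n\,\rceil$ pivots gives at most $2n^{3/2}+n$. For the lower
bound we may assume $s\le2\sqrt n$. Then $\eta=O(n^{-1/4})$, and by \eqref{eq:one}
\[
sn+U(G)\ \ge\ (1-12\eta)\left(n(s+2)+\frac{n^2}{s+2}\right)-2n\ \ge\ 2n^{3/2}-O(n^{5/4}).
\]
\qed

\subsection{Proof of Theorem~\ref{thm:sort}}
\label{sec:sortproof}

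We start with two reductions, which also apply to Theorem~\ref{thm:select}.

First, it suffices to prove the lower bounds for deterministic algorithms. In a
randomized algorithm with error probability $\varepsilon$, the deterministic
components with error probability at most $\sqrt\varepsilon$ have total weight at
least $1-\sqrt\varepsilon$.

Second, the bound on the total follows from the tradeoff. Pass to a subsequence on
which the normalized size of the first round tends to $\mu_0\in[0,\infty]$. If
$\mu_0$ is finite, apply the tradeoff with $\mu\downarrow\mu_0$. It remains to note
that
\begin{equation}
\min_{\mu>0}\left(\mu+\frac1\mu\right)=2,\qquad
\min_{\mu>0}\left(\mu+\frac2{\mu^2}\right)=\frac3{\sqrt[3]2}\,.
\label{eq:minima}
\end{equation}

The error probability enters only through the following standard observation.

\begin{lemma}
\label{lem:missed}
Consider a deterministic algorithm with error probability $\varepsilon$.
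\begin{enumerate}
\item[(a)] For sorting, the expected number of pairs of consecutive ranks that are
compared in neither round is at most $2\varepsilon n$.
\item[(b)] For selection of rank $t$, the probability that the elements of ranks
$t$ and $t+1$ are compared in neither round is at most $2\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging two elements of consecutive ranks that were not compared changes no
answer in either round. In (a), a ranking with such a pair therefore shares its
answers with another ranking. Among the rankings with given answers, at most one
is sorted correctly. So such a pair exists with probability at most $2\varepsilon$,
and there are fewer than $n$ pairs of consecutive ranks. In (b), the exchange is an
involution on the rankings in question which preserves the output and changes the
correct answer.
\end{proof}

Take a deterministic sorting algorithm with at most $\mu n^{3/2}$ comparisons in the
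first round and with $\varepsilon\to0$. Fix $\delta\in(0,1)$ and $K\ge2$. Turn
$p=\lceil\delta\sqrt n\,\rceil$ fixed vertices into pivots by adding edges to $G$, and
call the new graph $G'$. For large $n$ it has at most $(\mu+2\delta)n^{3/2}$ edges.
The set $Q$ is a function of the orientation of $G'$. In the rest of this proof,
intervals and open pairs refer to $G'$.

Call an open pair \emph{regular} if
\[
|I_x|\le K\sqrt n,\qquad |I_y|\le K\sqrt n,\qquad |I_x\cap I_y|\ge K^{-5}\sqrt n .
\]

\begin{lemma}
\label{lem:regular}
There is a constant $C$, depending only on $\mu$ and $\delta$, such that for all
large $n$ the expected number of open pairs that are not regular is at most
$Cn^{3/2}/K$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:regular}.
\end{proof}

Fix a nonadjacent pair $\{x,y\}$, and condition on the order of the other vertices
and on $I_x$ and $I_y$. This determines the orientation of $G'$, the set $Q$, and
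whether the pair is regular. There remain $|I_x||I_y|+|I_x\cap I_y|$ equally likely
rankings, because two vertices in the same slot can be ordered in two ways. In
$2|I_x\cap I_y|$ of them, $x$ and $y$ have consecutive ranks. For a regular pair, the
conditional probability of consecutive ranks is thus at least
\[
\frac{|I_x\cap I_y|}{|I_x||I_y|}\ \ge\ \frac1{K^7\sqrt n}\,.
\]
Summing over pairs and using Lemma~\ref{lem:missed}(a), the expected number of
regular pairs outside $Q$ is at most $2K^7\varepsilon n^{3/2}=o(n^{3/2})$.
Together with Theorem~\ref{thm:one} for $G'$ and Lemma~\ref{lem:regular}, this gives
\[
\liminf_{n\to\infty}\frac{\E|Q|}{n^{3/2}}\ \ge\ \frac1{\mu+2\delta}-\frac CK\,.
\]
Letting $K\to\infty$ and then $\delta\to0$ proves \eqref{eq:sort}.

For the matching algorithm, take $\lfloor\mu\sqrt n\rfloor$ pivots and compare all
pairs within each bucket in the second round. Theorem~\ref{thm:one} bounds its
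cost, and $\mu=1$ gives the best total. \qed

\subsection{Proof of Theorem~\ref{thm:select}}

The plan is to find about $2n^{2/3}/\mu$ elements that could be moved to rank $t$
without changing the first round, and to show that almost all pairs of them belong
to $Q$. They are counted by the next lemma. Its proof adapts the random-order proof
of the Caro--Wei bound on independent sets \cite{AS}. The additional point is that
an edge is charged to only one endpoint.

\begin{lemma}
\label{lem:blocked}
Let a graph have $m$ edges, and let its vertices be partitioned into $H$ and
$L\ne\emptyset$. List the vertices in uniformly random order. Call a vertex
\emph{blocked} if it lies in $H$ or is adjacent to a blocked vertex listed earlier.
Then the expected number of vertices that are not blocked is at least
$|L|^2/(m+|L|)$.
\end{lemma}

\begin{proof}
Reveal the list one vertex at a time. At any moment, call a vertex \emph{armed} if
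it lies in $H$ or is adjacent to a blocked vertex already revealed. A vertex is
blocked exactly when it is armed just before it is revealed.

For $x\in L$, let $T_x$ be the first step that reveals either $x$ or an armed
neighbor of $x$. In the first case $x$ is not blocked. In the second case $x$
becomes armed at step $T_x$, and it is blocked. Let $\lambda_x$ be the number of
armed, unrevealed neighbors of $x$ just before step $T_x$. Given the first $j-1$
vertices and the event $T_x=j$, the next vertex is uniform among $x$ and these
$\lambda_x$ neighbors. Hence
\[
\Prob(x\text{ is not blocked})=\E\,\frac1{1+\lambda_x}\,.
\]
An edge $xy$ inside $L$ contributes to $\lambda_x$ only if $T_y<T_x$, so it cannot
contribute to both $\lambda_x$ and $\lambda_y$. An edge between $L$ and $H$
contributes at most once. Thus $\sum_{x\in L}\lambda_x\le m$ for every list, and the
Cauchy--Schwarz inequality gives
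$\sum_{x\in L}1/(1+\lambda_x)\ge|L|^2/(m+|L|)$.
\end{proof}

Take a deterministic selection algorithm with at most $\mu n^{4/3}$ comparisons in
the first round and with $\varepsilon\to0$. Write $\nu=n^{2/3}$. Fix
$\delta\in(0,1)$ and $K>2(\mu+2)$, and put
\[
J=\lceil K^2e^{K^2}\rceil,\qquad\theta=e^{-K^2}/K .
\]
Turn $p=\lceil\delta n^{1/3}\rceil$ fixed vertices into pivots. For large $n$, the
resulting graph $G'$ has $m'\le(\mu+2\delta)n^{4/3}$ edges. Let $H$ be the set of its
vertices of degree greater than $Kn^{1/3}$, and let $L=V\setminus H$. Then $H$
contains the pivots, and
\begin{equation}
|L|\ \ge\ \left(1-\frac{2(\mu+2)}K\right)n .
\label{eq:L}
\end{equation}

Cut the ranking between ranks $t$ and $t+1$. A vertex of rank $j\le t$ is on the
\emph{lower side}, at \emph{distance} $t+1-j$. A vertex of rank $j>t$ is on the
\emph{upper side}, at distance $j-t$. The \emph{cluster} $C(x)$ consists of $x$ and
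all vertices reachable from $x$ by paths of $G'$ that stay on the side of $x$ and
along which the distance decreases. We call $x$ \emph{movable} if
\begin{enumerate}
\item[(M1)] $C(x)\subseteq L$, and $x$ is at distance at most $K\nu$;
\item[(M2)] $|C(x)|\le J$;
\item[(M3)] every vertex of $C(x)$, and every neighbor of such a vertex, is at
distance greater than $\theta\nu$.
\end{enumerate}
Two movable vertices are \emph{compatible} if their clusters are disjoint and no edge
joins the clusters.

\begin{lemma}
\label{lem:compatible}
Let $\Pi$ be the number of compatible pairs. For fixed $\mu$ and $\delta$,
\[
\liminf_{K\to\infty}\ \liminf_{n\to\infty}\ \frac{\E\,\Pi}{\nu^2}\ \ge\ \frac{2}{(\mu+2\delta)^2}\,.
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:compatible}, where Lemma~\ref{lem:blocked} is applied to each
side of the cut.
\end{proof}

\begin{lemma}
\label{lem:move}
For fixed $K$, the expected number of compatible pairs outside $Q$ is
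$O(\varepsilon\nu^2)$.
\end{lemma}

\begin{proof}
Let $q=\lfloor\theta\nu/2\rfloor$, and take $n$ large enough that
$\theta\nu-2J\ge q$. Consider a ranking $\sigma$ and a compatible pair
$\{x,y\}\notin Q$. Put $S=C(x)\cup C(y)$ and $j=|S|\le2J$. Let $S^+$ and $S^-$ be the
parts of $S\setminus\{x,y\}$ on the lower and upper sides, respectively.

Form new rankings $\sigma'$ as follows. Give $x$ and $y$ the ranks $t$ and $t+1$. Give
$S^+$ any ranks in $\{t+2,\dots,t+q\}$, and give $S^-$ any ranks in
$\{t-q+1,\dots,t-1\}$. Give $V\setminus S$ the remaining ranks. Within each of these
four sets, keep the order of $\sigma$. The number of resulting rankings is
\begin{equation}
\binom{q-1}{|S^+|}\binom{q-1}{|S^-|}\ \ge\ c\,\nu^{j-2}
\label{eq:choices}
\end{equation}
for large $n$, where $c>0$ depends only on $K$.

We check that $\sigma'$ orients $G'$ as $\sigma$ does. Edges inside $V\setminus S$ are
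unaffected. An edge inside $S$ lies in one cluster, and the order within each cluster
is preserved. Indeed, $x$ is the lowest vertex of $C(x)$ if it is on the lower side and
the highest if it is on the upper side, and the same holds for $y$.

Now let $v\in S$ be adjacent to $z\notin S$. The rank of $z$ changes by at most $j$. By
(M3), $z$ stays on its side, and its distance in $\sigma'$ exceeds $q$. So in $\sigma'$
it is below $v$ exactly when it is on the lower side. The same is true in $\sigma$.
This is clear when $z$ and $v$ are on opposite sides. When they are on the same side,
$z$ is farther from the cut than $v$, since otherwise it would belong to the cluster
of $v$.

It follows that $\sigma'$ leads to the same set $Q$. Its elements of ranks $t$ and
$t+1$ are $x$ and $y$, and they are compared in neither round. By
Lemma~\ref{lem:missed}(b), there are at most $2\varepsilon\,n!$ rankings with this
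property.

Finally, we bound how often one $\sigma'$ can arise. It determines $\{x,y\}$. It also
determines $S$: in the subgraph of $G'$ induced by the vertices at $\sigma'$-distance
at most $q$, the set $S$ is the union of the components of $x$ and $y$. Given
$\sigma'$, the ranking $\sigma$ is then determined by the original ranks of the $j$
vertices of $S$. By (M1), there are at most $(2K\nu)^j$ possibilities for these.
Comparing with \eqref{eq:choices}, the number of choices of $(\sigma,\{x,y\})$ with
$|S|=j$ is at most
\[
\frac{2\varepsilon\,n!\,(2K\nu)^j}{c\,\nu^{j-2}}\,.
\]
Summing over $j\le2J$ and dividing by $n!$ proves the lemma.
\end{proof}

Since $\varepsilon\to0$, Lemma~\ref{lem:move} gives $\E|Q|\ge\E\,\Pi-o(\nu^2)$ for each
fixed $K$. Let $K\to\infty$ and then $\delta\to0$. As $\nu^2=n^{4/3}$,
Lemma~\ref{lem:compatible} yields \eqref{eq:select}. The bound on the total follows from
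\eqref{eq:minima}. The matching algorithm is given in Appendix~\ref{app:alg}, together
with the proof of Corollary~\ref{cor:proc}. \qed

\section{Summary and Conclusions}
\label{sec:summary}

We have determined the asymptotic cost of randomized sorting and selection in two
rounds, for algorithms whose error probability tends to zero.
Table~\ref{tab:summary} lists the results. For sorting, random pivots are optimal, and
allowing errors gains nothing to first order. For selection, the optimal algorithm
gives different pivots to different parts of the input.

\begin{table}[hbt]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
Problem & First round & Second round & Best total & Processors\\ \hline\hline
Sorting & $\mu\,n^{3/2}$ & $\mu^{-1}n^{3/2}$ & $2\,n^{3/2}$ & $n^{3/2}$\\ \hline
Median & $\mu\,n^{4/3}$ & $2\mu^{-2}n^{4/3}$ & $3\cdot2^{-1/3}n^{4/3}$ & $2^{1/3}n^{4/3}$\\ \hline
\end{tabular}
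\caption{Optimal costs in two rounds, each up to a factor $1+o(1)$.}
\label{tab:summary}
\end{table}

Two questions are not settled here. The first is the constant for two-round selection
when no failure is allowed. By Theorem~\ref{thm:select} and
Discussion~\ref{disc:pivots}, it lies between $3/\sqrt[3]{2}$ and
$\frac32\sqrt[3]{6}$. The second is the constant for sorting in three or more rounds.
Our proofs use that the last round must cover almost every pair that could still be
consecutive. An intermediate round has no such obligation, and it can exploit
information that only makes some positions more likely than others.

\appendix
\renewcommand{\thesection}{\Roman{section}}
\section*{Appendices}

\section{Proof of Lemma~\ref{lem:regular}}
\label{app:regular}

An open pair lies in one bucket of the $p$ added pivots. Each open pair that is not
regular falls into one of the following three cases.

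\medskip\noindent{\it A vertex has degree greater than $K\sqrt n$.}
There are at most $2(\mu+2)n/K$ such vertices, and a given pair is open with
probability at most $2/p$. These pairs contribute at most
$4(\mu+2)n^{3/2}/(\delta K)$.

\medskip\noindent{\it An interval has more than $K\sqrt n$ slots.}
Then the common bucket of $x$ and $y$ contains at least $K\sqrt n-1$ further vertices.
Three given vertices share a bucket with probability at most $6/p^2$. By Markov's
inequality, the present event has probability at most
\[
\frac{6n}{p^2(K\sqrt n-1)}\ \le\ \frac{12}{\delta^2K\sqrt n}\,.
\]
These pairs contribute at most $6n^{3/2}/(\delta^2K)$.

\medskip\noindent{\it Both degrees and both interval lengths are at most $K\sqrt n$, but
$|I_x\cap I_y|<w$, where $w=K^{-5}\sqrt n$.}
The $D\le2K\sqrt n$ vertices of $N(x)\cup N(y)$ cut the slots into $D+1$ runs. If the
pair is open, then $I_x\cap I_y$ is one of these runs, and this run determines $I_x$ and
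$I_y$.

Given the order of the other vertices, there are $n(n-1)$ ways to insert $x$ and $y$. At
most $2K^2n$ of them produce prescribed intervals of length at most $K\sqrt n$. The
lengths of the runs are exchangeable, and the first run has fewer than $w$ slots with
probability at most $wD/(n-2)$. For large $n$, the probability of the present case is
therefore at most
\[
(D+1)\cdot\frac{wD}{n-2}\cdot\frac{2K^2}{n-1}\ \le\ \frac{13}{K\sqrt n}\,.
\]
These pairs contribute at most $7n^{3/2}/K$. Adding the three contributions proves the
lemma. \qed

\section{Proof of Lemma~\ref{lem:compatible}}
\label{app:compatible}

We count the movable vertices on the lower side. The upper side is symmetric. Take $n$
large enough that $\min\{t,n-t\}\ge K\nu$.

\medskip\noindent{\it Condition (M1).}
List the vertices in the order of ranks $t,t-1,\dots,1,t+1,\dots,n$. This is a uniformly
random list. A vertex $x$ on the lower side is not blocked exactly when
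$C(x)\subseteq L$. If the $j$th vertex is not blocked, then none of the first $j$
vertices is a pivot, which has probability at most $(1-p/n)^j$. Since
$p/n\ge\delta/\nu$, the sum of these probabilities over $j>K\nu$ is at most
$\nu e^{-\delta K}/\delta$. By Lemma~\ref{lem:blocked}, the expected number of vertices
on the lower side that satisfy (M1) is at least
\[
\frac{|L|^2}{m'+|L|}-\frac{\nu e^{-\delta K}}{\delta}\,.
\]

\noindent{\it Condition (M2).}
Call a path in $G'[L]$ \emph{descending} if it lies on the lower side, starts at distance
at most $K\nu$, and has decreasing distances. There are at most $n(Kn^{1/3})^i$ directed
paths with $i$ edges in $G'[L]$. Each is descending with probability at most
$(K\nu/n)^{i+1}/(i+1)!$. The expected number of descending paths with $i$ edges is thus at
most
\begin{equation}
\frac{K^{2i+1}\,\nu}{(i+1)!}\,.
\label{eq:paths}
\end{equation}
If $x$ satisfies (M1), every vertex of $C(x)$ is the end of a descending path from $x$.
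Summing \eqref{eq:paths} over $i\ge0$, the expected number of such $x$ that violate (M2)
is at most $Ke^{K^2}\nu/J\le\nu/K$.

\medskip\noindent{\it Condition (M3).}
Let $W$ be the set of vertices at distance at most $\theta\nu$, on either side. At most
$\theta\nu$ vertices of the lower side lie in $W$. Suppose that $x\notin W$ satisfies (M1)
and violates (M3). Then some descending path from $x$ avoids $W$ and ends at a vertex with
a neighbor $z\in W$. There are at most $Kn^{1/3}$ choices of $z$ for each path. Given the
ranks on the path, $z$ lies in $W$ with probability at most $4\theta\nu/n$ for large $n$. By
\eqref{eq:paths}, the expected number of violations is at most
\[
\theta\nu+4\theta\nu\sum_{i\ge0}\frac{K^{2i+2}}{(i+1)!}\ \le\ 5\theta e^{K^2}\nu=\frac{5\nu}{K}\,.
\]

Let $M$ be the number of movable vertices on both sides. Combining these estimates with
\eqref{eq:L},
\begin{equation}
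\liminf_{n\to\infty}\frac{\E M}{\nu}\ \ge\
2\left[\frac{\bigl(1-2(\mu+2)/K\bigr)^2}{\mu+2\delta}-\frac{e^{-\delta K}}{\delta}-\frac6K\right].
\label{eq:movable}
\end{equation}
The right side tends to $2/(\mu+2\delta)$ as $K\to\infty$.

Two movable vertices that are not compatible are joined by a path in $G'[L]$ with at most
$2J$ vertices, all at distance at most $K\nu$. The expected number of such paths is at most
\[
\sum_{i<2J}n\,(Kn^{1/3})^i\left(\frac{2K\nu}{n}\right)^{i+1}=O(\nu).
\]
Since $M\le2K\nu$, Jensen's inequality gives
\[
\E\,\Pi\ \ge\ \E\binom M2-O(\nu)\ \ge\ \frac{(\E M)^2}{2}-O(\nu).
\]
The lemma now follows from \eqref{eq:movable}. \qed

\section{The Selection Algorithm and Proof of Corollary~\ref{cor:proc}}
\label{app:alg}

\subsection{The Algorithm}

The algorithm is a variant of the sampling method of \cite{FR}. Put
\[
s=\lfloor\mu n^{1/3}\rfloor,\qquad g=\lceil\ln n\rceil,\qquad w=\lceil n^{3/5}\rceil .
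\]
Split $V$ into $g$ fixed classes whose sizes $n_i$ differ by at most one, and let
$t_i=\lfloor tn_i/n\rfloor$.

\medskip\noindent{\it First round.}
In each class, designate $s$ pivots and compare them with all other members of that class.
This takes at most $sn\le\mu n^{4/3}$ comparisons, and it reveals the rank of each pivot
within its class. In class $i$, let $a_i$ be the largest pivot of class rank at most
$t_i-w$, and let $b_i$ be the smallest pivot of class rank at least $t_i+w$. If one of them
does not exist, treat it as $-\infty$ or $+\infty$, respectively. Let $S$ be the set of
elements that lie between $a_i$ and $b_i$, inclusive, in their own class $i$. Let $B$ be the
total number of elements that lie below $a_i$ in their own class $i$. Both $S$ and $B$ are
now known.

\medskip\noindent{\it Second round.}
Compare all pairs in $S$. If $S$ has an element $z$ of rank $t-B$, and $a_i\le z\le b_i$ for
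every $i$, return $z$. Otherwise report failure.

\medskip\noindent{\it Correctness.}
If $z$ is returned, then the $B$ discarded low elements are below $z$, and all other
discarded elements are above it. So $z$ has rank $t$.

Conversely, let $z^*$ have rank $t$. The number of elements of class $i$ that are at most
$z^*$ is hypergeometric with mean $tn_i/n$. By Hoeffding's inequality for sampling without
replacement \cite{Hoeffding}, it differs from its mean by $w-1$ or more with probability at
most $2\exp(-2(w-1)^2/n)$. If this happens in no class, then $a_i\le z^*\le b_i$ for all $i$,
and $z^*$ is returned. The probability of failure is thus $o(1)$.

\medskip\noindent{\it Cost.}
In class $i$, let $X_i$ be the length of the run of non-pivot ranks going down from $t_i-w$,
and let $X_i'$ be the length of the run going up from $t_i+w$. Then
\[
|S|\ \le\ g(2w+1)+Y,\qquad Y=\sum_{i=1}^g(X_i+X_i').
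\]
We have $\Prob(X_i\ge j)\le(1-s/n_i)^j$. Hence $\E X_i\le n_i/s$ and
$\E X_i^2\le2n_i^2/s^2$, and the same bounds hold for $X_i'$. The orders within different
classes are independent, so
\[
\E Y\le\frac{2n}{s},\qquad
\operatorname{Var}Y\le\frac{8}{s^2}\sum_{i=1}^gn_i^2=o(n^{4/3}).
\]
Also $g(2w+1)=o(n^{2/3})$. Therefore
\[
|Q|\ \le\ \frac{|S|^2}{2}\ \le\ \left(\frac{2}{\mu^2}+o(1)\right)n^{4/3},
\]
both in expectation and, by Chebyshev's inequality, with probability tending to one. The
choice $\mu=\sqrt[3]4$ gives the total in Theorem~\ref{thm:select}.

\subsection{Proof of Corollary~\ref{cor:proc}}

If each round is limited to $\mu n^{3/2}$ comparisons, then \eqref{eq:sort} forces
$\mu\ge1/\mu$. If each round is limited to $\mu n^{4/3}$ comparisons, then \eqref{eq:select}
forces $\mu\ge2/\mu^2$. These are the lower bounds.

For selection, the upper bound follows from the algorithm above with $\mu=\sqrt[3]2$. For
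sorting, take $s=\lfloor\sqrt n\rfloor$ pivots. Two disjoint pairs of other vertices are both
unresolved with probability
\[
\frac{4s+24}{(s+2)(s+3)(s+4)}=\left(1+O\!\left(\frac1s\right)\right)\left(\frac2{s+2}\right)^2 .
\]
Equal and overlapping pairs contribute $O(n^2/s+n^3/s^2)=O(n^2)$ to the second moment of the
number of unresolved pairs. Its variance is thus $o(n^3)$, and its mean is at most $n^{3/2}$.
By Chebyshev's inequality, $(1+o(1))\,n^{3/2}$ processors suffice with probability tending to
one. \qed

\end{document}
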